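\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{te}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\la}{\lambda}
\newcommand{\h}{\hbar}
\newcommand{\ii}{\imath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcounter{pac}[section]
\newcommand{\npa}{\stepcounter{pac}\medskip\noindent
{\bf\arabic{section}.\arabic{pac}}\ \ }

\begin{document}

\title{\bf On parabolic Whittaker functions:\\
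a short proof of the stationary phase formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Oblezin expressed the specialized $\Gr_{m,N}$-Whittaker function as a
Givental-type integral of dimension $m(N-m)$. We give a short
self-contained proof of his formula. The right Whittaker vector turns
out to be an elementary function of matrix entries, whose defining
equations hold by inspection. The left vector is the same function,
taken for $N-m$ and translated by the longest permutation, and this
permutation acts on Givental's variables by reflecting the
Gelfand-Zetlin graph. All integration contours are explicit.
\end{abstract}

\section*{Introduction}

Givental \cite{Giv} solved the quantum Toda lattice, which governs the
quantum cohomology of the complete flag manifold, by an integral whose
phase is a sum over the arrows of the Gelfand-Zetlin graph. Gerasimov,
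Kharchev, Lebedev and Oblezin \cite{GKLO} recovered this integral as a
matrix element of a principal series $\CU(\gl_N)$-module, realized in
functions on totally positive unipotent matrices.

A matrix element adapted to the Grassmannian $\Gr_{m,N}$, the
parabolic Whittaker function, was introduced in \cite{GLO}, where it
was computed for projective spaces. For general $m$, Oblezin found a
Mellin-Barnes formula in \cite{O1}, and, in a modified Whittaker
model, a stationary phase formula \cite[Theorem 1.1]{O2}. The phase of
the latter is an equivariant version of the mirror potential of
Batyrev, Ciocan-Fontanine, Kim and van Straten \cite{BCFKvS}.

The only proof of the stationary phase formula for general $m$ that we
know is the original one. Its main part is the construction of two
Whittaker vectors. Candidates are written down in Givental's variables
and tested against the differential operators of \cite{GKLO}. The
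defining equations involve the non-simple root vectors $E_{m,N}$ and
$E_{m+1,1}$, so these operators must be found first. This takes four
families of sums over paths and a recurrence for each family. The left
and right vectors are then checked separately.

In this note we prove the same formula without computing any of these
operators. On upper-triangular matrices the right vector is given by
the one-line expression \eqref{phi}, and its equations merely say
which entries are changed by adding one column to another. The left
vector needs no separate treatment, because the longest permutation
$w_0$ turns the left equations for $\Gr_{m,N}$ into the right
equations for $\Gr_{N-m,N}$. The passage to Givental's variables uses
a single Pascal-type recurrence, read from left to right and from
right to left. Beyond linear algebra and calculus, the proof needs
only Cauchy's theorem and Euler's integral for the Gamma-function.

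Several ingredients are borrowed. The coordinates are those of
\cite{GKLO}, based on the factorizations of \cite{L}, \cite{BFZ}. For
ordinary Whittaker vectors, the idea of obtaining the left one from
the right one by $w_0$ is in \cite{GKMMMO}. It is taken up in
\cite[Section 3.3]{GKLO}, where the resulting minors are evaluated by
means of \cite{BFZ}; see \cite{R}, \cite{Lam} for arbitrary groups.
Lemma \ref{chart}(iii) below is an explicit case of the twist map of
\cite{BFZ} and is close to \cite[Proposition 3.2]{GKLO}. We do not
claim it as new, but we prove it directly and without minors. The last
step, in which two triangles of variables integrate to Gamma-factors,
is Oblezin's. Our contribution is the closed form of the parabolic
vector, the use of the symmetry $m\leftrightarrow N-m$, and an explicit
contour for the pairing.

Section 1 contains the definitions and the statement of the theorem.
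Some signs in the arXiv text of \cite{O2} are inconsistent, and Remark
\ref{conv} records how they are corrected. The Whittaker vectors are
constructed in Section 2, and the theorem is proved in Section 3.

\section{The $\Gr_{m,N}$-Whittaker functions}

Fix $1\le m<N$, a number $\h$ with $\re\h>0$, and $\la\in\IC^N$. Put
$\ii=\sqrt{-1}$ and
$$
 \rho_k=\frac{N+1}{2}-k,\qquad \mu_k=\ii\la_k-\rho_k,\qquad
 k=1,\ldots,N.
$$
Let $E_{ij}$ be the matrix units, $B_-\subset GL_N(\IR)$ the
lower-triangular subgroup, and $N_+$ the upper unitriangular subgroup.

Givental's variables $x=(x_{n,i})$ are indexed by
$I=\{(n,i):1\le i\le n\le N-1\}$, and we set $x_{N,i}=0$. The vertical
and horizontal arrows of the Gelfand-Zetlin graph carry the functions
$$
 a_{n,i}=e^{x_{n,i}-x_{n+1,i}},\qquad
 b_{n,i}=e^{x_{n+1,i+1}-x_{n,i}},\qquad (n,i)\in I.
$$
The \emph{reflection} $x^*_{n,i}=-x_{n,\,n+1-i}$ exchanges the two
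kinds of arrows: $b_{n,i}(x^*)=a_{n,\,n+1-i}(x)$.

Following \cite[Section 2]{GKLO}, whose variables are
$T_{n,i}=-x_{n,i}$, we put
\begin{equation}\label{u}
 u(x)=Y_1Y_2\cdots Y_{N-1}\in N_+,\qquad
 Y_n=1+\sum_{i=1}^n b_{n,i}E_{i,i+1}.
\end{equation}
The set $G_+=B_-\cdot u(\IR^I)$ is open in $GL_N(\IR)$ by Lemma
\ref{chart}. It is stable under right multiplication by positive
diagonal matrices, since conjugation by such a matrix only rescales
the independent positive parameters $b_{n,i}$. The principal series
module $\CV_\la$ consists of the smooth functions on $G_+$ with
$$
 f(\beta g)=\chi_\la(\beta)f(g),\qquad
 \chi_\la(\beta)=\prod_{k=1}^N|\beta_{kk}|^{\mu_k},\qquad\beta\in B_-.
$$
The algebra $\CU=\CU(\gl_N)$ acts by right derivatives, and positive
diagonal matrices act by right translations $\pi_\la$. Identifying $f$
with the function $f(u(x))$ of $x$ gives the Gauss-Givental
realization of \cite{GKLO}, \cite{O2}.

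\begin{de}\label{vectors}
The $\Gr_{m,N}$-Whittaker vectors are non-zero elements
$\psi_R\in\CV_\la$ and $\psi_L\in\CV_{-\la}$ such that
\begin{equation}\label{right}
 \begin{aligned}
 &E_{m,N}\psi_R=-\h^{-1}\psi_R,\qquad
 E_{i,i+1}\psi_R=-\h^{-1}\psi_R\quad(1\le i<m),\\
 &E_{kj}\psi_R=0\quad(m<j<N,\ k\le j);
 \end{aligned}
\end{equation}
\begin{equation}\label{left}
 \begin{aligned}
 &E_{m+1,1}\psi_L=-\h^{-1}\psi_L,\qquad
 E_{j+1,j}\psi_L=-\h^{-1}\psi_L\quad(m<j<N),\\
 &E_{ki}\psi_L=0\quad(1<i\le m,\ k\ge i).
 \end{aligned}
\end{equation}
\end{de}
These vectors are unique up to scalars, and we normalize them as in
Proposition \ref{vec}. They are entire functions of $x$, and they are
paired by the integral
\begin{equation}\label{pairing}
 \langle f_1,f_2\rangle=\int_{\CC}f_1(u(x))\,f_2(u(x))
 \prod_{(n,i)\in I}e^{-x_{n,i}}dx_{n,i}.
\end{equation}
For real $\la$ and $\h$, complex conjugation identifies $\CV_{-\la}$
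with $\CV_\la$, and \eqref{pairing} becomes the Hermitian pairing of
\cite{O2}.

In \cite{O2} the contour $\CC$ is left as a deformation of $\IR^I$ on
which the integrand decays exponentially. We specify it as follows.
Split $I$ into a rectangle and two triangles:
$$
 R=\{i\le m,\ n-i<N-m\},\qquad T=\{i>m\},\qquad T'=\{n-i\ge N-m\}.
$$
On $T$ and $T'$ respectively, make the unimodular changes of variables
\begin{equation}\label{y}
 y_{kj}=x_{j-1,k}-x_{j,k}\quad(m<k<j\le N),\qquad
 y^*_{kj}=x^*_{j-1,k}-x^*_{j,k}\quad(N-m<k<j\le N).
\end{equation}
For non-real $s$, let $L(s)$ be the real line with its negative half
turned through a right angle, so that it runs from
$\ii\infty\cdot\operatorname{sign}(\im s)$ to $0$ and then to
$+\infty$. Assuming $\re\la_j\ne0$ for all $j$, we take
\begin{equation}\label{contour}
 \CC:\qquad x_{n,i}\in\IR\ \ \text{for }(n,i)\in R,\qquad
 y_{kj}\in L(\rho_k-\ii\la_j),\qquad y^*_{kj}\in L(\rho_k+\ii\la_j).
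\end{equation}

\begin{de}\label{function}
Let $H=E_{11}+\ldots+E_{mm}$ and $t\in\IR$. The specialized
$\Gr_{m,N}$-Whittaker function is
\begin{equation}\label{Psi}
 \Psi^{(m,N)}_\la(t)=e^{t\,m(N-m)/2}\,
 \bigl\langle\psi_L,\,\pi_\la(e^{tH})\psi_R\bigr\rangle.
\end{equation}
\end{de}
In \cite{O2} this function is denoted by
$\Psi^{(m,N)}_{\underline\la}(x_{N,1},0,\ldots,0)$, with $x_{N,1}$ in
place of $t$.

\subsection*{Stationary phase integral}

\begin{te}[Oblezin]\label{main}
The integral in \eqref{Psi} converges absolutely, and
\begin{equation}\label{formula}
 \Psi^{(m,N)}_\la(t)=\int_{\IR^{m(N-m)}}e^{\CF_{m,N}}
 \prod_{(n,i)\in R}dx_{n,i},
\end{equation}
where
\begin{equation}\label{F}
 \begin{aligned}
 \CF_{m,N}={}&\ii t\sum_{k=1}^m\la_{N-m+k}
 +\ii\sum_{(n,i)\in R}(\la_n-\la_{n+1})x_{n,i}\\
 &-\frac1\h\Bigl(e^{x_{N-m,1}-t}+e^{-x_{m,m}}
 +\sum_{(n,i),\,(n+1,i)\in R}a_{n,i}
 +\sum_{(n,i),\,(n+1,i+1)\in R}b_{n,i}\Bigr).
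 \end{aligned}
\end{equation}
The integrand of \eqref{formula} decays faster than any exponential,
and the integral is entire in $\la$. Hence $\Psi^{(m,N)}_\la$ extends
by continuity to all $\la\in\IC^N$, and \eqref{formula} holds for all
$\la$.
\end{te}
\emph{Proof:} See Section 3. $\Box$

Writing out the sums over $R$ gives, term by term, the phase and the
measure of \cite[Theorem 1.1]{O2}. The contour in \eqref{formula} needs
no deformation.

\begin{rem}\label{conv}\rm
Our conventions compare with the arXiv text of \cite{O2} as follows.

(a) The eigenvalues in \eqref{right} and \eqref{left} are those
verified in the proof of \cite[Proposition 2.2]{O2}. In
\cite[Definition 1.1]{O2} the condition on $E_{m,N}$ is misprinted,
and the left eigenvalue appears as $+\h^{-1}$, which is the eigenvalue
of the functional $\langle\psi_L,\cdot\,\rangle$.

(b) Our $\rho$ is that of \cite{GKLO} and \cite[Section 1.2]{O2}. The
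opposite sign, printed in \cite[Section 2]{O2}, would not make the
pairing invariant.

(c) The prefactor in \eqref{Psi} is printed in
\cite[Definition 1.2]{O2} as $e^{-tm(N-m)/2}$. That sign belongs with
the group element $e^{-tH}$ of \cite{O1}. With $e^{tH}$ it would put an
extra factor $e^{-tm(N-m)}$ on the right of \eqref{formula}, already
for $N=2$.

(d) The contour in \eqref{pairing} does have to leave $\IR^I$: for real
$\la$ and $N\ge3$, the integral over $\IR^I$ is not absolutely
convergent (see 3.2). The passage to $\la_j=0$ by continuity cannot be
omitted either, since the normalizing constants \eqref{C} may have
poles there.
\end{rem}

\section{The Gelfand-Zetlin graph, its reflection, and
$\Gr_{m,N}$-Whittaker vectors}

We first collect the properties of the matrix $u(x)$, and then solve
the equations of Definition \ref{vectors}. Let
$w_0=(\delta_{i+j,N+1})$, and put $s_n=x_{n,1}+\ldots+x_{n,n}$, so that
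$s_0=s_N=0$.

\begin{lem}\label{chart}
{\rm(i)} The entries of $u=u(x)$ satisfy
$u_{i,i+1}=\sum_{n=i}^{N-1}b_{n,i}$ and $u_{k,N}=e^{-x_{k,k}}$.

{\rm(ii)} The map $x\mapsto u(x)$ is a diffeomorphism of $\IR^I$ onto
an open subset of $N_+$, with Jacobian $\pm\prod_Ie^{-x_{n,i}}$.

{\rm(iii)} One has $u(x^*)=\beta\,u(x)\,w_0$, where $\beta\in B_-$ and
$|\beta_{nn}|=e^{s_n-s_{n-1}}$. In particular, $G_+w_0=G_+$.
\end{lem}
\emph{Proof:} For $1\le i\le n\le N$, let $v_{n,i}$ be the $i$-th row
of $Y_n\cdots Y_{N-1}$. The $n$-th row of $u$ is $v_{n,n}$, and the
vectors $v_{n,i}$ obey the Pascal rule
\begin{equation}\label{pascal}
 v_{n,i}=v_{n+1,i}+b_{n,i}\,v_{n+1,i+1},\qquad v_{N,i}=e_i,
\end{equation}
where $e_1,\ldots,e_N$ are the standard row vectors.

(i) By \eqref{pascal}, $u_{ij}$ is a sum over paths from $(i,i)$ to
$(N,j)$, with steps $(n,l)\to(n+1,l)$ of weight $1$ and steps
$(n,l)\to(n+1,l+1)$ of weight $b_{n,l}$. For $j=i+1$ exactly one step
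is of the second kind, and for $j=N$ all steps are.

(ii) Match the entry $u_{ij}$, $i<j$, with the vertex
$(N-j+i,\,i)\in I$. Exactly one of the paths for $u_{ij}$ visits this
vertex, and its weight is $e^{-x_{N-j+i,i}}$. Every other vertex of $I$
on these paths is matched with an entry $u_{i'j'}$ having $i'\ge i$ and
$j'\ge j$. So the map is triangular, with diagonal terms
$e^{-x_{n,i}}$.

(iii) In terms of $p_{n,i}=e^{x_{n,i}}v_{n,i}$, the rule \eqref{pascal}
reads
$$
 p_{n,i}=p_{n+1,i+1}+a_{n,i}\,p_{n+1,i},\qquad p_{N,i}=e_i.
$$
Read from right to left, this is \eqref{pascal} for $x^*$. That is,
$v_{n,i}(x^*)=p_{n,\,n+1-i}\,w_0$, and so the $n$-th row of $u(x^*)$ is
$p_{n,1}w_0$.

Let $F_n$ be the span of $v_{n,1},\ldots,v_{n,n}$, with $F_0=0$. By
\eqref{pascal}, $F_{n-1}\subset F_n$ and
$v_{n,i}\equiv-b_{n-1,i}\,v_{n,i+1}$ modulo $F_{n-1}$ for $i<n$. By
induction, $F_n$ is therefore spanned by the first $n$ rows of $u$.
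Moreover,
$$
 p_{n,1}\equiv e^{x_{n,1}}\prod_{i=1}^{n-1}(-b_{n-1,i})\;v_{n,n}
 =(-1)^{n-1}e^{s_n-s_{n-1}}\,v_{n,n}\pmod{F_{n-1}}.
$$
Thus the matrix with rows $p_{n,1}$ equals $\beta u$, with $\beta$ as
stated. $\Box$

\subsection*{Construction of the Whittaker vectors}

For an upper-triangular matrix $g\in G_+$ with positive diagonal, put
\begin{equation}\label{phi}
 \phi_{m,\la}(g)=\prod_{k\le m}g_{kk}^{\,\mu_k}
 \prod_{k>m}g_{kN}^{\,\mu_k}\;
 \exp\Bigl\{-\frac1\h\Bigl(\frac{g_{mN}}{g_{mm}}
 +\sum_{i<m}\frac{g_{i,i+1}}{g_{ii}}\Bigr)\Bigr\}.
\end{equation}
The entries $g_{kN}$ are positive by Lemma \ref{chart}(i). The
expression \eqref{phi} is homogeneous of degree $\mu_k$ in the $k$-th
row, so it extends uniquely to an element $\phi_{m,\la}\in\CV_\la$.
Define also
\begin{equation}\label{C}
 C_{m,\la}=\prod_{m<k<j\le N}
 \h^{\rho_k-\ii\la_j}\,\Gamma(\rho_k-\ii\la_j).
\end{equation}

\begin{prop}\label{vec}
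Up to constant factors, the only solutions of \eqref{right} and
\eqref{left} are
$$
 \psi_R(g)=\frac{\phi_{m,\la}(g)}{C_{m,\la}},\qquad
 \psi_L(g)=\frac{\phi_{N-m,-\la}(gw_0)}{C_{N-m,-\la}}.
$$
\end{prop}
\emph{Proof:} The generators in \eqref{right} are upper-triangular, so
it suffices to test them on \eqref{phi}. Right multiplication by
$1+\varepsilon E_{kj}$ adds $\varepsilon$ times column $k$ to column
$j$. The columns $m+1,\ldots,N-1$ do not occur in \eqref{phi}, which
gives the second line of \eqref{right}. Among the entries that do
occur, $E_{i,i+1}$ with $i<m$ changes only $g_{i,i+1}$, by
$\varepsilon g_{ii}$. Likewise $E_{m,N}$ changes only $g_{mN}$, by
$\varepsilon g_{mm}$. This gives the first line.

For uniqueness, note that the generators in \eqref{right} and their
commutators span the space of upper-triangular $X$ with $X_{kk}=0$ for
$k\le m$ and $X_{kN}=0$ for $k>m$. Its dimension is $N(N-1)/2$. If the
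vector field of such an $X$ on $B_-\backslash G_+$ vanishes at
$u=u(x)$, then $uX=hu$ with $h$ diagonal. The entries $(k,k)$ for
$k\le m$ and $(k,N)$ for $k>m$ show that $h=0$, hence $X=0$. So these
fields span every tangent space of the connected manifold
$B_-\backslash G_+$. They annihilate the ratio of any solution to
$\phi_{m,\la}$, and this ratio is therefore constant.

Finally, $w_0E_{ij}w_0=E_{N+1-i,\,N+1-j}$. Hence right translation by
$w_0$ turns the system \eqref{right} for $N-m$ into the system
\eqref{left} for $m$. $\Box$

\begin{cor}\label{coord}
Put $\mu^*_k=-\ii\la_k-\rho_k$ and
$\ell(x)=\ii\sum_{(n,i)\in I}(\la_n-\la_{n+1})x_{n,i}$. At the point
$u(x)$ one has
\begin{align}
 C_{m,\la}\,e^{tm(N-m)/2}\,\pi_\la(e^{tH})\psi_R
 &=\exp\Bigl\{\ii t\sum_{k\le m}\la_k-\sum_{k>m}\mu_kx_{k,k}
 -\frac1\h\Bigl(e^{-t-x_{m,m}}+\sum_{i<m}b_{n,i}\Bigr)\Bigr\},
 \label{psiR}\\
 C_{N-m,-\la}\,\psi_L\prod_Ie^{-x_{n,i}}
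 &=\exp\Bigl\{\ell(x)-\!\!\sum_{k>N-m}\!\!\mu^*_kx^*_{k,k}
 -\frac1\h\Bigl(e^{x_{N-m,1}}
 +\!\!\sum_{n-i<N-m-1}\!\!\!\!a_{n,i}\Bigr)\Bigr\},
 \label{psiL}
\end{align}
where the sums of arrows run over the $(n,i)\in I$ with the indicated
property.
\end{cor}
\emph{Proof:} Right multiplication by $e^{tH}$ scales the first $m$
columns by $e^t$. In \eqref{phi} this produces the factor
$e^{t(\mu_1+\ldots+\mu_m)}$ and multiplies $g_{mN}/g_{mm}$ by $e^{-t}$.
Since $\rho_1+\ldots+\rho_m=m(N-m)/2$, Lemma \ref{chart}(i) gives
\eqref{psiR}.

For $\beta$ as in Lemma \ref{chart}(iii), summation by parts gives
$$
 \chi_{-\la}(\beta)=\exp\sum_{n=1}^{N-1}(\mu^*_n-\mu^*_{n+1})s_n
 =e^{-\ell(x)}\prod_Ie^{-x_{n,i}}.
$$
So the left side of \eqref{psiL} equals
$e^{\ell(x)}\phi_{N-m,-\la}(u(x^*))$. Now apply \eqref{psiR} to
$(N-m,-\la,x^*)$ at $t=0$, and use $b_{n,i}(x^*)=a_{n,\,n+1-i}(x)$.
$\Box$

For real $\la$ and $\h$, the functions $\psi_R$ and
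$\overline{\psi_L}$ are the vectors of \cite[Proposition 2.2]{O2}, up
to misprints there: the range of $k$ in \eqref{psiL} is shifted by one,
and some signs in the constants differ. As in \cite[Section 3]{O2}, the
constants are the values of the integrals over the two triangles.

\section{Proof of Theorem 1.1}

Let $e^S$ be the product of the right sides of \eqref{psiR} and
\eqref{psiL}. By definition,
\begin{equation}\label{start}
 C_{m,\la}\,C_{N-m,-\la}\,\Psi^{(m,N)}_\la(t)
 =\int_\CC e^S\prod_Idx_{n,i}.
\end{equation}

\npa \emph{The integrand factorizes.} The vertical arrows in
\eqref{psiL} are those joining two vertices of $R$, together with the
$a_{n,i}$ for all $(n,i)\in T$. The horizontal arrows in \eqref{psiR}
are those joining two vertices of $R$, together with the $b_{n,i}$ for
all $(n,i)\in T'$. No arrow joins two different parts of $I$. For
example, when $N=5$ and $m=2$ the arrows are
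$$
 \begin{array}{ccccccc}
 x_{4,1}&\to&0&&&&\\[8pt]
 x_{3,1}&\to&x_{4,2}&\quad&0&\quad&\\
 \downarrow&&\downarrow&&\downarrow&&\\
 x_{2,1}&\to&x_{3,2}&&x_{4,3}&&0\\
 \downarrow&&\downarrow&&\downarrow&&\downarrow\\
 x_{1,1}&\to&x_{2,2}&&x_{3,3}&&x_{4,4}
 \end{array}
$$
where $p\to q$ stands for $e^{q-p}$. Consequently
$$
 S=S_R+S_{m,\la}(x)+S_{N-m,-\la}(x^*),
$$
where the three terms depend only on the variables of $R$, $T$ and
$T'$ respectively, and
$$
 S_{m,\la}(x)=\sum_{k=m+1}^{N-1}\Bigl\{-\mu_kx_{k,k}
 +\sum_{n=k}^{N-1}\Bigl(\ii(\la_n-\la_{n+1})x_{n,k}
 -\frac{a_{n,k}}\h\Bigr)\Bigr\}.
$$

\npa \emph{The triangles.} In the variables \eqref{y} we have
$x_{n,k}=\sum_{j>n}y_{kj}$ and $a_{j-1,k}=e^{y_{kj}}$. The coefficient
of $y_{kj}$ in $S_{m,\la}$ is
$-\mu_k+\ii(\la_k-\la_j)=\rho_k-\ii\la_j$, so
$$
 S_{m,\la}=\sum_{m<k<j\le N}
 \Bigl((\rho_k-\ii\la_j)\,y_{kj}-\frac{e^{y_{kj}}}{\h}\Bigr).
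$$
For non-real $s$ one has the absolutely convergent integral
\begin{equation}\label{euler}
 \int_{L(s)}e^{sy-e^y/\h}\,dy=\h^s\,\Gamma(s).
\end{equation}
Indeed, on the vertical ray $e^y$ is bounded and $e^{sy}$ decays
exponentially, so both sides are holomorphic in each half-plane
$\pm\im s>0$. When $\re s>0$, the same estimates hold in the whole
quadrant between this ray and the negative real axis. The ray can then
be turned back, and \eqref{euler} becomes Euler's integral.

Thus $T$ contributes exactly $C_{m,\la}$ to \eqref{start}. The same
computation for $(N-m,-\la,x^*)$ shows that $T'$ contributes
$C_{N-m,-\la}$. Both constants are finite and non-zero, so they cancel.

By Cauchy's theorem, turning the negative half-line through a smaller
angle gives the same value \eqref{euler}, provided the integrand still
decays exponentially. The real line itself is not enough: for $N\ge3$
and real $\la$, one of the exponents has $\re s=\rho_{N-1}\le0$.

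\npa \emph{The rectangle.} We are left with the integral of $e^{S_R}$
over $\IR^{m(N-m)}$. Substitute $x_{n,i}\to x_{n,i}-t$ for all
$(n,i)\in R$. The arrows inside $R$ do not change, while
$e^{-t-x_{m,m}}+e^{x_{N-m,1}}$ becomes
$e^{-x_{m,m}}+e^{x_{N-m,1}-t}$. Summing over each column of $R$ gives
$$
 \sum_{(n,i)\in R}(\la_n-\la_{n+1})=\sum_{k=1}^m(\la_k-\la_{N-m+k}),
$$
so the term $\ii t\sum_{k\le m}\la_k$ becomes
$\ii t\sum_{k\le m}\la_{N-m+k}$. Hence $S_R$ becomes $\CF_{m,N}$.

It remains to prove convergence. The exponentials in \eqref{F}
correspond to the arrows of $R$ and the two further arrows
$t\to x_{N-m,1}$ and $x_{m,m}\to0$. Every vertex of $R$ lies on a
directed path of $N$ arrows from $t$ to $0$. If
$M=\max_R|x_{n,i}|$ exceeds $|t|$, then some arrow $p\to q$ on the path
through a vertex attaining $M$ has $q-p\ge(M-|t|)/N$. Therefore
$$
 \re\CF_{m,N}\le c\,(1+M)-\re(\h^{-1})\,e^{(M-|t|)/N},
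$$
with $c$ locally bounded in $(\la,t)$. This gives the asserted decay and
holomorphy in $\la$. Together with \eqref{euler}, it also gives the
absolute convergence of \eqref{start}, which justifies the
factorization of that integral. Theorem \ref{main} is proved. $\Box$

\begin{rem}\rm
Although the proof does not use it, we check that the contour
\eqref{contour} makes \eqref{pairing} an invariant pairing:
$$
 \langle Xf_1,f_2\rangle+\langle f_1,Xf_2\rangle=0,\qquad
 X\in\gl_N,\quad f_1\in\CU\psi_L,\quad f_2\in\CU\pi_\la(e^{tH})\psi_R.
$$
Call a function \emph{admissible} if it is $e^S$ times a Laurent
polynomial in the $e^{x_{n,i}}$. A monomial factor only changes the
linear part of $S_R$ and shifts the exponents in \eqref{euler} by
integers. So admissible functions decay exponentially on $\CC$, and
their partial derivatives, which are again admissible, integrate to
zero. On $N_+$ each $X$ acts by a first-order operator with polynomial
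coefficients. By Lemma \ref{chart}(ii), its coefficients in the
variables $x$ are Laurent polynomials in the $e^{x_{n,i}}$. Hence the
integrand of $\langle f_1,f_2\rangle$ is admissible. Finally,
$\chi_{-\la}\chi_\la=\prod_k|\beta_{kk}|^{-2\rho_k}$, so
$f_1f_2\prod_{i<j}du_{ij}$ transforms as a density on
$B_-\backslash G_+$. The integrand of
$\langle Xf_1,f_2\rangle+\langle f_1,Xf_2\rangle$ is its Lie derivative
along $X$, which is a sum of partial derivatives of admissible
functions.
\end{rem}

\end{document}
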